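\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Gaussian approximation without linear structure]{Gaussian approximation of statistical experiments without linear structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare an experiment generated by independent non-identically distributed observations with its accompanying Gaussian shift. No smoothness, convexity or linear approximation property is imposed on the parameter set. The comparison covers all decision rules and all bounded losses, and only the number of actions is restricted. For density estimation on an arbitrary sample space it gives the following. If the density can be estimated uniformly at a rate $o(n^{-1/4}\log^{-1/2}n)$, then $n$ observations and white noise of variance $(1+o(1))/n$ lead to the same risks in every problem with at most $\exp(n^{1/2}/\log n)$ actions. The exponents $1/4$ and $1/2$ are both optimal. The result includes sparse families, and families for which no coupling of the likelihood processes is possible.
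\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations whose densities $p_{i,\theta}$ depend on a parameter $\theta\in\Theta$. The log-likelihood is a sum of independent random variables indexed by functions. Its Gaussian counterpart leads to the \emph{accompanying Gaussian experiment}, in which the functions $2\sqrt{p_{i,\theta}}$ are observed in white noise. For a sample from a density $f$ with respect to a measure $\mu$, this amounts to observing
\begin{equation}\label{gwn}
dY=2\sqrt f\,d\mu+n^{-1/2}d\mathbb W .
\end{equation}
Denote the sampling experiment by $\cE_n$ and the experiment (\ref{gwn}) by $\cG_n$. They are asymptotically equivalent in Le Cam's sense if every decision rule in either of them can be imitated in the other, with a total variation error which tends to zero uniformly in $f$. We shall use the graded form of this notion studied by Torgersen \cite{To70,To91}. The \emph{$k$-deficiency} $\delta_k(\cE,\cE')$ is the error with which $\cE$ can imitate those rules of $\cE'$ which choose among $k$ actions. It bounds the increase in risk for every loss with values in $[0,1]$.

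Nussbaum \cite{Nu} proved equivalence over H\"older balls on $[0,1]$ of smoothness above $1/2$, and Brown and Zhang \cite{BZ} showed that it fails at $1/2$. The functional Hungarian construction of Grama and Nussbaum \cite{GN1} was developed in order to reach the same threshold in non-Gaussian regression \cite{GN2}. Later work has given explicit mappings \cite{BCLZ}, the exact rate of the Le Cam distance \cite{RSH}, and results for Gaussian regression in several dimensions and for additive models \cite{Re,JMR}. These proofs rely on expanding the parameter in a basis or approximating it by linear spaces. Le Cam's own treatment of independent observations \cite{LC} uses the Hellinger metric alone, but it is designed for families of essentially parametric size. The theorem of Low and Zhou \cite{LZ} applies to all compact classes, but its approximating experiment is Poisson. \emph{Our goal is a Gaussian approximation which uses nothing about the parameter set except how well the parameter can be estimated, and which still reaches the threshold corresponding to smoothness $1/2$.}

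Suppose that $f$ is bounded above and below and can be estimated in the uniform norm at rate $\eps$. We prove that, apart from the failure probability of the estimator,
\begin{equation}\label{intro}
\delta_k(\cG_{(1+\eta)n},\cE_n)+\delta_k(\cE_n,\cG_{(1-\eta)n})
\le C\eps\log n\,\sqrt{\frac{n\eps^2+\log k}{\eta}}
\end{equation}
for all $0<\eta\le1/2$. Neither the sample space nor the class of densities enters in any other way. For fixed $\eta$ and $\log k\ge n\eps^2$ the bound is optimal up to a logarithmic factor. We comment on its meaning and its proof under headings A)--C).

\textbf{A) Statistical applications.} Up to logarithms, the right side of (\ref{intro}) is small as soon as $\eps\ll n^{-1/4}$ and $\log k\ll n^{1/2}$. In this range the two models have relative efficiency one, whatever the bounded loss. For H\"older classes in dimension $d$, the condition on $\eps$ says that the smoothness exceeds $d/2$. The bound on $k$ leaves room for estimating the whole density on a net of entropy $n\eps^2$, as well as for testing and selection problems. But the class may equally be a union of exponentially many subspaces, or an unstructured finite set. For instance, the theorem applies to $d$-sparse expansions in a bounded orthonormal system of size $p$ when $d^3\log^2(pn)\log^2n=o(n)$, so that $p$ may be far larger than $n$.

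\textbf{B) The limits of coupling.} A close coupling of the two likelihood processes, as in \cite{Nu,GN1,GN2}, bounds the full Le Cam distance. This route is not available here. Theorem \ref{T5} exhibits families with only polynomially many members for which the Le Cam distance stays away from zero, although $\delta_k\to0$ whenever $\log k=o(n/\log^2n)$. The obstruction is a rule which reports about $\eps^{-2}$ of the observations themselves; white noise cannot imitate it. Inequality (\ref{intro}) shows that, when $n\eps^4\log^2n\to0$, no rule with a substantially shorter description is an obstruction.

\textbf{C) Comparison without coupling.} A Bayes risk is the expectation of a maximum of $k$ linear functions of the likelihood vector. It is natural to replace the maximum by a soft maximum and to exchange the observations one by one, as in \cite{Ch,CCK}. Arguments of this type give the universality of mutual information and of quadratic risk in high-dimensional models \cite{KM,LKZ}; see \cite{MP} for a related ordering of channels. However, one observation may change the exponents in the soft maximum by $\eps\log k$. A third order expansion is therefore useful only for $\log k\ll\eps^{-1}$, which is the square root of the true range.

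We avoid third derivatives by revealing all observations simultaneously through continuous martingales, an idea taken from the work of Eldan, Mikulincer and Zhai \cite{EMZ} on the central limit theorem. What remains is to compare a sum of independent random matrices with its mean. The comparison has to be made in the $L^2$ space of the posterior distribution, which depends strongly on the same data, so that the usual matrix concentration inequalities do not apply. Our main tool, Lemma \ref{Lmat}, shows that this dependence costs only an error of small trace. Its proof combines the exchangeable pair argument of Mackey et al.\ \cite{Ma} with a perturbation bound for congruent matrices. A regularization of the decision problem then makes errors of small trace harmless.

We have not tried to optimize the logarithms. A more substantial limitation concerns $\eta$. For problems with $\log k$ of order $n\eps^2$ we can take $\eta=0$ when $\eps\ll n^{-3/10}$, up to logarithms. Between $n^{-3/10}$ and $n^{-1/4}$ our proof needs a sequence $\eta\to0$, and we do not know whether this is necessary.

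\section{Notation and main results}

All experiments in this paper are dominated. A rule with $k$ actions is a measurable map $\rho$ from the sample space to the simplex $\Sigma_k$ of probability vectors on $\{1,\dots,k\}$. Thus $E_\theta\rho$ is the law of the action. For experiments $\cE=(P_\theta)$ and $\cE'=(P'_\theta)$ with the same parameter set, put
\[
\delta_k(\cE,\cE')=\sup_{\rho'}\inf_\rho\sup_\theta\|E_\theta\rho-E'_\theta\rho'\|_{TV},
\]
and let $\Delta_k(\cE,\cE')$ be the larger of $\delta_k(\cE,\cE')$ and $\delta_k(\cE',\cE)$. These quantities increase with $k$ and are bounded by the corresponding quantities of Le Cam.

For a family $(b_\theta)$ in a Hilbert space with isonormal process $\mathbb W$, the Gaussian shift $(b_\theta)$ consists of the laws of $u\mapsto\langle b_\theta,u\rangle+\mathbb W(u)$. Up to equivalence it depends only on the distances $\|b_\theta-b_{\theta'}\|$. Replacing $b_\theta$ by $b'_\theta$ changes the law by at most $\|b_\theta-b'_\theta\|$ in total variation.

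Let $n,k\ge2$ and let $\Theta$ be an arbitrary set. For $i=1,\dots,n$, let $P_{i,\theta}$ be probability measures on a measurable space $\mathcal X_i$, with densities $p_{i,\theta}$ with respect to a measure $\nu_i$. Let $\cE=(\bigotimes_iP_{i,\theta})$. For $t>0$ let $\cG(t)$ be the Gaussian shift $(\sqrt t\,b_\theta)$, where
\[
b_\theta=(2\sqrt{p_{i,\theta}})_{i\le n}\in\textstyle\bigoplus_iL^2(\nu_i).
\]
Assume that there are probability measures $\mu_i$ such that $dP_{i,\theta}=e^{h_{i,\theta}}d\mu_i$ and, for all $i$ and $\theta$,
\begin{equation}\label{loc}
|h_{i,\theta}|\le\eps,\qquad\sum_{i=1}^n\int h_{i,\theta}^2\,d\mu_i\le D,
\end{equation}
where $n^{-1}\le\eps\le1$ and $D\ge1$. The letters $c$ and $C$ stand for positive constants, which are absolute unless stated otherwise.

Our main result is the following comparison.

\begin{theorem}\label{T1}
Under \textup{(\ref{loc})}, for every $0<\eta\le1/2$,
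\[
\delta_k(\cG(1+\eta),\cE)+\delta_k(\cE,\cG(1-\eta))
\le C\eps\log n\,\sqrt{\frac{D+\log k}{\eta}} .
\]
\end{theorem}

At the price of a weaker bound, the noise level can be left unchanged.

\begin{theorem}\label{T2}
Under \textup{(\ref{loc})},
\[
\Delta_k(\cE,\cG(1))\le C\bigl(\eps^2\sqrt D\,(D+\log k)\log^2n\bigr)^{1/3}.
\]
\end{theorem}

\begin{remark}
Consider the regression model of \cite{GN2}, in which $p_{i,\theta}=p(\cdot,\theta(t_i))$, now with arbitrary design points $t_i$. Suppose that $\log p(x,u)$ is Lipschitz in $u$, uniformly in $x$, and that $u\mapsto2\sqrt{p(\cdot,u)}$ has a Lipschitz derivative in $L^2$. Let $\Gamma'(u)$ be the norm of this derivative, which is the square root of the Fisher information. Let $\Theta$ be any set of functions with $|\theta-\theta_0|\le\eps$ and $\sum_i(\theta-\theta_0)^2(t_i)\le D$. Then (\ref{loc}) holds up to constants. By Taylor's formula, $b_\theta-b_{\theta_0}$ and $(\Gamma(\theta(t_i))-\Gamma(\theta_0(t_i)))_i$ both lie within $C\eps\sqrt D$ of their linearizations, and these linearizations are isometric. Hence both theorems hold with $\cG(t)$ replaced by the Gaussian regression with means $\sqrt t\,\Gamma(\theta(t_i))$ and unit variances.
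\end{remark}

We turn to a global statement for identically distributed observations. Let $\mu$ be a probability measure on an arbitrary space. Let $\cF$ be a class of $\mu$-densities, which may depend on $n$, such that
\begin{equation}\label{bdd}
c_0\le f\le c_0^{-1},\qquad f\in\cF .
\end{equation}
The experiments $\cE_n$ and $\cG_n$ are those of the introduction. The index of $\cG$ may be any positive number. In the next two theorems the constants depend on $c_0$.

\begin{theorem}\label{T3}
Assume \textup{(\ref{bdd})} and let $n^{-1/2}\le r\le\eps$. Suppose that in each of the experiments $\cE_{\lfloor n/2\rfloor}$ and $\cG_{n/4}$ there is an estimator $\widehat f$ such that
\[
P_f\bigl(\|\widehat f-f\|_\infty\le\eps,\ \|\widehat f-f\|_2\le r\bigr)\ge1-\alpha,\qquad f\in\cF .
\]
Put $D=nr^2$. Then for $0<\eta\le1/2$,
\begin{align*}
\delta_k(\cG_{(1+\eta)n},\cE_n)+\delta_k(\cE_n,\cG_{(1-\eta)n})
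&\le C\eps\log n\,\sqrt{\frac{D+\log k}{\eta}}+4\alpha,\\
\Delta_k(\cE_n,\cG_n)&\le C\bigl(\eps^2\sqrt D\,(D+\log k)\log^2n\bigr)^{1/3}+2\alpha .
\end{align*}
\end{theorem}

One can always take $r=\eps$. Suppose that $\alpha\to0$. The first bound then tends to zero, for a suitable sequence $\eta\to0$, if
\begin{equation}\label{range}
\eps=o(n^{-1/4}\log^{-1/2}n),\qquad\log k\le n^{1/2}/\log n .
\end{equation}
The second tends to zero if $\eps=o(n^{-3/10}\log^{-2/5}n)$ and $\log k\le n^{2/5}\log^{-4/5}n$.

In the following particular case the hypotheses are purely metric.

\begin{theorem}\label{T4}
Assume \textup{(\ref{bdd})}. Suppose that $\cF$ contains an $n^{-2}$-net for the uniform norm with at most $e^H$ points, where $H\ge\log n$. Suppose also that, for some $\kappa\ge1$,
\[
\|f-f'\|_\infty\le\kappa\|f-f'\|_2,\qquad f,f'\in\cF .
\]
Then for $0<\eta\le1/2$,
\begin{align*}
\delta_k(\cG_{(1+\eta)n},\cE_n)+\delta_k(\cE_n,\cG_{(1-\eta)n})
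&\le C\kappa\log n\,\sqrt{\frac{H(H+\log k)}{\eta n}},\\
\Delta_k(\cE_n,\cG_n)&\le C\Bigl(\frac{\kappa^2H^{3/2}(H+\log k)\log^2n}{n}\Bigr)^{1/3}.
\end{align*}
\end{theorem}

\begin{remark}
With $\log k=O(H)$ the theorem covers estimation with values in the net, under an arbitrary bounded loss. As an example, let $\phi_1,\dots,\phi_p$ be centered, orthonormal and uniformly bounded. Let $\cF$ consist of the densities $1+\sum_j\theta_j\phi_j$ which satisfy (\ref{bdd}) and have at most $d$ nonzero coefficients. Then $\kappa^2=O(d)$ and $H=O(d\log(pn))$. The first bound tends to zero, with $\eta\to0$, if $d^3\log^2(pn)\log^2n=o(n)$. The second does so if $d^{7/2}\log^{5/2}(pn)\log^2n=o(n)$.
\end{remark}

The last theorem shows that the restriction on $k$ cannot be relaxed, even if the Gaussian experiment is given much more information.

\begin{theorem}\label{T5}
Let $n^{-1/2}\le\eps\le1/2$ and $N\ge n$, and let $q\le\eps^{-2}$ be an odd integer. There are a class $\cF$ of densities on a finite probability space and an integer $k$ such that
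\begin{gather*}
\|f-1\|_\infty\le\eps,\qquad\|f-f'\|_\infty\le2\|f-f'\|_2,\qquad f,f'\in\cF,\\
\log\#\cF\le4N\eps^2+C\log N,\qquad\log k\le Cq\log N,
\end{gather*}
and
\[
\delta_k(\cG_N,\cE_n)\ge\eps\sqrt q/10 .
\]
\end{theorem}

\begin{remark}
Taking $N=2n$ gives the lower bound $c\min(1,\eps\sqrt{\log k/\log n})$ for $\log k\ge C\log n$. If $\eta$ is fixed and $\log k\ge n\eps^2$, this matches (\ref{intro}) up to a factor $\log^{3/2}n$.

Now take $q$ of order $\eps^{-2}$ and $N=Kn$, with $K$ arbitrary but fixed, so that the deficiency stays away from zero. Choosing $\eps$ as a power of $n$ close to $n^{-1/4}$ shows that neither exponent in (\ref{range}) can be improved. For $\eps=n^{-1/4}$ we have $\kappa=2$, and both $H$ and $\log k$ are $O(n^{1/2}\log n)$. By Theorem \ref{T4}, on the other hand, $o(n^{1/2}/\log n)$ is sufficient. So $n^{1/2}$ is the critical entropy. Finally, $\eps=n^{-1/2}$ and $N=n$ give the polynomial families mentioned under B).
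\end{remark}

\section{Elementary properties of Bayes values}

A \emph{Bayes problem} consists of a finite set $S\subset\Theta$, a prior $w_0>0$ on $S$, and a gain function $\ell:S\times\{1,\dots,k\}\to[0,1]$. Its value in an experiment $\cE$ is
\[
V(\cE)=\max_\rho\sum_{\theta,a}w_0(\theta)\ell(\theta,a)E_\theta\rho_a .
\]
If $L(\theta)$ is the density of $P_\theta$ with respect to a probability measure $P$, then
\begin{equation}\label{value}
V(\cE)=E\,\Phi_0(w_0L),\qquad\Phi_0(m)=\max_a\sum_{\theta\in S}m(\theta)\ell(\theta,a).
\end{equation}
The following criterion is classical \cite{To91}. It implies the triangle inequality for $\delta_k$.

\begin{proposition}\label{Pdual}
We have $\delta_k(\cE,\cE')=\sup\,(V(\cE')-V(\cE))$, where the supremum is over all Bayes problems with $k$ actions.
\end{proposition}

\begin{proof}
The products $w_0\ell$ form the convex set of finitely supported arrays $z\ge0$ with $\sum_\theta\max_az(\theta,a)\le1$. For fixed $\rho'$,
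\[
\sup_\theta\|E_\theta\rho-E'_\theta\rho'\|_{TV}=\sup_z\sum_{\theta,a}z(\theta,a)(E'_\theta\rho'_a-E_\theta\rho_a).
\]
The sum is affine in $z$ and in $\rho$. The rules form a convex weak$^*$ compact subset of $L^\infty(P)^k$, on which the sum is continuous. By the minimax theorem we may interchange $\inf_\rho$ and $\sup_z$. It remains to take the supremum over $\rho'$.
\end{proof}

Next we show that local comparisons can be patched together without increasing the number of actions.

\begin{proposition}\label{Pside}
Let $\widehat U\subset\Theta$ be a confidence set computed in an experiment $\cH$, with $P_\theta(\theta\notin\widehat U)\le\alpha$ for all $\theta$. Suppose that $\delta_k(\cE|_U,\cE'|_U)\le\delta$ for every nonempty value $U$ of $\widehat U$. Then
\[
\delta_k(\cE\otimes\cH,\cE'\otimes\cH)\le\delta+\alpha .
\]
\end{proposition}

\begin{proof}
Fix a Bayes problem, and let $w$ be the posterior given the observation in $\cH$. The value in $\cE\otimes\cH$ is the expectation of the value in $\cE$ under the prior $w$, and likewise for $\cE'$. Setting the gain equal to zero outside $\widehat U$ lowers either value by an amount between $0$ and $w(S\setminus\widehat U)$. After this change, the value in $\cE'$ exceeds the value in $\cE$ by at most $\delta$. Since $Ew(S\setminus\widehat U)\le\alpha$, Proposition \ref{Pdual} gives the claim.
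\end{proof}

\section{Background on Wright--Fisher diffusions}

We write $\mu(u)=\int u\,d\mu$. Let $\mu$ be a probability measure on a finite set. The neutral Wright--Fisher diffusion started at $\mu$ is a continuous process $(\mu_t)_{t\ge0}$ with values in the probability measures on this set, such that $\mu_0=\mu$, each $\mu_t(u)$ is a martingale, and
\begin{equation}\label{wf}
d\langle\mu_\cdot(u),\mu_\cdot(v)\rangle_t=\Cov_{\mu_t}(u,v)\,dt .
\end{equation}
For its existence see Ethier and Kurtz \cite[Chapters 8 and 10]{EK}. We need two well known properties.

\begin{lemma}\label{Lwf}
We have $E\Cov_{\mu_t}(u,v)=e^{-t}\Cov_\mu(u,v)$. As $t\to\infty$, $\mu_t$ converges almost surely to the unit mass at a random point with law $\mu$.
\end{lemma}

\begin{proof}
The expectation of $\mu_t(uv)$ is constant. By (\ref{wf}), the derivative of $E\mu_t(u)\mu_t(v)$ is $E\Cov_{\mu_t}(u,v)$. This proves the first claim. The bounded martingale $\mu_t$ has a limit with mean $\mu$. By the first claim all variances vanish under the limit, which is therefore a unit mass.
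\end{proof}

\section{An interpolation for non-identically distributed observations}\label{Sint}

Throughout this section we fix a Bayes problem $(S,w_0,\ell)$. For $m\in(0,\infty)^S$ we write
\[
|m|=\sum_\theta m(\theta),\qquad w=m/|m|,\qquad W=\diag(w).
\]
When $m$ is the product of the prior and the likelihood, $w$ is the posterior. For matrices, $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace norms, and $\preceq$ is the semidefinite order.

\subsection{A regularized decision problem}

Let $0<\sigma\le1$ and $\beta\ge\log k$. For $u\in\mathbb R^k$ put $\ell_u(\theta)=\sum_au_a\ell(\theta,a)$. Define
\begin{gather*}
R(\theta,\rho)=\ell_\rho(\theta)-\frac\sigma2\,\ell_\rho(\theta)^2-\frac1\beta\sum_a\rho_a\log\rho_a,\qquad\rho\in\Sigma_k,\\
\Phi(m)=\max_{\rho\in\Sigma_k}\sum_\theta m(\theta)R(\theta,\rho).
\end{gather*}
The function $\Phi$ is convex and homogeneous of degree one. The quadratic term will control the norm of its Hessian, and the entropy will control the trace.

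\begin{lemma}\label{Lreg}
The function $\Phi$ is smooth on $(0,\infty)^S$, and
\begin{equation}\label{approx}
|\Phi(m)-\Phi_0(m)|\le(\sigma+\beta^{-1}\log k)|m|,\qquad0\le\partial_\theta\Phi\le2 .
\end{equation}
The matrix $J(m)=|m|\,W^{1/2}\nabla^2\Phi(m)W^{1/2}$ satisfies
\begin{equation}\label{hess}
0\preceq J(m)\preceq\sigma^{-1}I,\qquad\tr J(m)\le\beta .
\end{equation}
\end{lemma}

\begin{proof}
The function being maximized has a negative definite Hessian in $\rho$, and the entropy has infinite slope at the boundary of $\Sigma_k$. Hence the maximizer $\rho=\rho(m)$ is unique and interior. It is smooth in $m$ by the implicit function theorem, and $\partial_\theta\Phi(m)=R(\theta,\rho(m))$. Now (\ref{approx}) follows from the definition of $R$.

To prove (\ref{hess}) we may assume by homogeneity that $m=w$. Fix $y\in\mathbb R^S$, and put $g=W^{-1/2}y$ and $\bar g=g-w(g)$. Then $y^\top Jy$ is the second derivative of $t\mapsto\Phi(w+twg)$ at zero. Let $u\in\mathbb R^k$ satisfy $\sum_au_a=0$. The derivative of $R(\theta,\cdot)$ at $\rho$ in the direction $u$ equals $v(\theta)\ell_u(\theta)$ plus a term not depending on $\theta$, where $v=1-\sigma\ell_\rho\in[0,1]$. The $w$-mean of this derivative is zero, because $\rho$ is the maximizer. Differentiating the first order condition in $t$, we obtain
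\[
y^\top Jy=\max_{u:\,\sum u_a=0}\Bigl\{2w(\bar gv\ell_u)-\sigma w(\ell_u^2)-\frac1\beta\sum_a\frac{u_a^2}{\rho_a}\Bigr\}.
\]
The choice $u=0$ shows that this is nonnegative. If we drop the last term, we get the upper bound $w(\bar g^2)/\sigma\le y^\top y/\sigma$. If we drop the middle term and the constraint on $u$, we get
\[
y^\top Jy\le\beta\sum_a\rho_a\langle y,z_a\rangle^2,\qquad
z_a=W^{1/2}\bigl(v\ell(\cdot,a)-w(v\ell(\cdot,a))\bigr).
\]
Each $z_a$ has length at most one, so $\tr J\le\beta$.
\end{proof}

\subsection{The interpolation}

Assume (\ref{loc}), and assume for the rest of this section that the spaces $\mathcal X_i$ are finite. Put
\[
g_{i,\theta}=h_{i,\theta}-\mu_i(h_{i,\theta}),\qquad
G(\theta,\theta')=\sum_i\mu_i(g_{i,\theta}g_{i,\theta'}),\qquad\theta,\theta'\in S .
\]
Let $\mu_{i,t}$ be independent Wright--Fisher diffusions started at $\mu_i$. Define
\[
\xi_{i,t}(\theta)=\mu_{i,t}(g_{i,\theta}),\qquad
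K_{i,t}(\theta,\theta')=\Cov_{\mu_{i,t}}(g_{i,\theta},g_{i,\theta'}),\qquad K_t=\sum_iK_{i,t}.
\]
By (\ref{loc}) and Lemma \ref{Lwf},
\begin{equation}\label{props}
|\xi_{i,t}|\le2\eps,\qquad K_{i,t}(\theta,\theta)\le\eps^2,\qquad EK_t=e^{-t}G,\qquad G(\theta,\theta)\le D .
\end{equation}
Let $B_\tau$ be a Brownian motion in $\mathbb R^S$ with covariance $\tau G$, independent of the diffusions. Put
\[
L_t(\theta)=\exp\Bigl(\sum_i\xi_{i,t}(\theta)-\psi_t(\theta)\Bigr),\qquad
Z_\tau(\theta)=\exp\Bigl(B_\tau(\theta)-\frac\tau2G(\theta,\theta)\Bigr),
\]
where $\psi_t(\theta)$ is the number for which $EL_t(\theta)=1$. We have $L_0=1$. By Lemma \ref{Lwf}, $L_t$ converges boundedly to a limit $L_\infty$ which has the law of the likelihood vector of $\cE$ under $\bigotimes_i\mu_i$. The vector $Z_\tau$ is the likelihood vector of the Gaussian shift $(\sqrt\tau\,g_\theta)$, where $g_\theta=(g_{i,\theta})_{i\le n}$.

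Fix one of the signs $\pm$, and set
\[
m_t=w_0\,L_t\,Z_{(1\pm\eta)e^{-t}},\qquad F(t)=E\Phi(m_t).
\]
Then $E|m_t|=1$. Since $\Phi$ is Lipschitz,
\begin{equation}\label{ends}
F(0)=E\Phi(w_0Z_{1\pm\eta}),\qquad\lim_{t\to\infty}F(t)=E\Phi(w_0L_\infty).
\end{equation}

\subsection{The derivative along the interpolation}

Let $W_t=\diag(m_t/|m_t|)$ and
\begin{equation}\label{At}
A_t=W_t^{1/2}\bigl(\pm(K_t-e^{-t}G)-\eta e^{-t}G\bigr)W_t^{1/2}.
\end{equation}

\begin{lemma}\label{Lder}
The function $F$ is continuously differentiable, and
\[
\pm F'(t)\le\tfrac12E\bigl[|m_t|\tr(J(m_t)A_t)\bigr]+C\eps\sqrt D\,e^{-t/2}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula and the identity $EL_t(\theta)=1$,
\[
dL_t(\theta)=L_t(\theta)\Bigl(\sum_id\xi_{i,t}(\theta)+\tfrac12\zeta_t(\theta)\,dt\Bigr),
\]
where $\zeta_t(\theta)=K_t(\theta,\theta)-E[L_t(\theta)K_t(\theta,\theta)]$. Put $m=w_0L_tZ_\tau$, and apply It\^o's formula to $\Phi(m)$ separately in $t$ and in $\tau$. This gives
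\begin{align*}
\partial_\tau E\Phi(m)&=\tfrac12E\bigl[|m|\tr(J(m)W^{1/2}GW^{1/2})\bigr],\\
\partial_tE\Phi(m)&=\tfrac12E\bigl[|m|\tr(J(m)W^{1/2}K_tW^{1/2})\bigr]
+\tfrac12\sum_\theta E\bigl[m(\theta)\zeta_t(\theta)\partial_\theta\Phi(m)\bigr].
\end{align*}
Here $L_t$, $K_t$, $J$ and $\nabla\Phi$ are bounded, and $Z_\tau$ has all moments. So the stochastic integrals have mean zero, and both derivatives are continuous in $(t,\tau)$. Along the curve $\tau=(1\pm\eta)e^{-t}$, the two traces combine into the stated term.

It remains to bound the last sum. Under the measure with density $L_t(\theta)$, the variables $\mu_{i,t}$ are still independent, and the law of each has density at most $e^{4\eps}$ with respect to its original law. Under this measure $\zeta_t(\theta)$ is centered. By (\ref{props}), its variance is at most
\[
e^{4\eps}\sum_iEK_{i,t}(\theta,\theta)^2\le C\eps^2e^{-t}D .
\]
Since $0\le\partial_\theta\Phi\le2$ and $EZ_\tau(\theta)=1$, the sum is at most $C\eps\sqrt D\,e^{-t/2}$ in absolute value.
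\end{proof}

\section{Proof of the main results}

\subsection{An auxiliary matrix bound}

If the weights $W_t$ in (\ref{At}) were deterministic, a matrix Bernstein inequality would bound the largest eigenvalue of $A_t$ by roughly $\eps^2\log n/\eta$. In fact the weights depend on all the summands of $K_t$. The next lemma bounds the total excess of the eigenvalues over this level, whatever the size of $S$.

\begin{lemma}\label{Lmat}
Let $n\ge2$, $n^{-1}\le\eps\le1$, $0<\eta\le1$ and $D>0$. Let $(K_i,\xi_i)$, $i=1,\dots,n$, be independent pairs, in which $K_i$ is a positive semidefinite $S\times S$ matrix and $\xi_i\in\mathbb R^S$. Put $\bar K_i=EK_i$, $K=\sum_iK_i$ and $\bar K=\sum_i\bar K_i$. Assume that for all $\theta$
\[
K_i(\theta,\theta)\le\eps^2,\qquad|\xi_i(\theta)|\le2\eps,\qquad\bar K(\theta,\theta)\le D .
\]
Let $m=m_0\exp(\sum_i\xi_i)$, where $m_0\in(0,\infty)^S$ is deterministic, and let $W=\diag(m/|m|)$. For either sign put
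\[
X=\pm(K-\bar K)-\eta\bar K,\qquad A=W^{1/2}XW^{1/2},\qquad s=32\eps^2\log n/\eta .
\]
Then
\begin{align}
E\bigl[|m|\,\|A\|_1\bigr]&\le CD\,E|m|,\label{crude}\\
E\bigl[|m|\tr(A-sI)_+\bigr]&\le C\,\frac{\eps^2D\log^2n}{\eta}\,E|m| .\label{fine}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $E|m|=1$. Put $\Lambda=\diag(m)$. By independence and the bound on $\xi_i$,
\[
E[m(\theta)K_i(\theta,\theta)]\le e^4\,Em(\theta)\,\bar K_i(\theta,\theta).
\]
Summing over $i$ and $\theta$ gives
\begin{equation}\label{traces}
E\tr(\Lambda K)\le CD,\qquad E\tr(\Lambda\bar K)\le D .
\end{equation}
Since $\|A\|_1\le\tr(W(K+2\bar K))$, we obtain (\ref{crude}).

To prove (\ref{fine}), set
\[
\gamma=\frac{\eta}{32\eps^2},\qquad\varphi(x)=\frac1{1+e^{-\gamma(x-s)}},\qquad\chi=\varphi^2,\qquad r=\eps\sqrt D\log n .
\]
Thus $\gamma s=\log n$. Let $m_i=me^{-\xi_i}$, which is independent of $(K_i,\xi_i)$. Put $\Lambda_i=\diag(m_i)$, $W_i=\Lambda_i/|m_i|$ and
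\[
A_i=W_i^{1/2}XW_i^{1/2}.
\]
So the $i$-th pair is removed from the weights, but not from $X$. Define
\[
Q=\sum_iE\|\varphi(A)\Lambda^{1/2}K_i^{1/2}\|_{HS}^2,\qquad
Q_*=\sum_iE\|\varphi(A_i)\Lambda_i^{1/2}K_i^{1/2}\|_{HS}^2 .
\]
Let $\bar Q$ and $\bar Q_*$ be the same sums with the factor $K_i^{1/2}$ replaced by $\bar K_i^{1/2}$. Then
\begin{equation}\label{ident}
E\bigl[|m|\tr(A\chi(A))\bigr]=\pm(Q-\bar Q)-\eta\bar Q .
\end{equation}
We compare $Q$ with $\bar Q$ by way of $Q_*$ and $\bar Q_*$.

\emph{Changing the weights.} We have $A=TA_iT$, where $T=W^{1/2}W_i^{-1/2}$ is diagonal with entries in $[e^{-2\eps},e^{2\eps}]$. Both $A$ and $A_i$ have norm at most $3n\eps^2\le n/\gamma$. Lemma \ref{LA2} in the Appendix therefore gives $\|\varphi(A)-\varphi(A_i)\|\le C\eps\log n$. As $0\le\varphi\le1$, it follows that
\[
\bigl\|\bigl(\varphi(A)\Lambda^{1/2}-\varphi(A_i)\Lambda_i^{1/2}\bigr)\Lambda^{-1/2}\bigr\|
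=\|\varphi(A)-\varphi(A_i)\diag(e^{-\xi_i/2})\|\le C\eps\log n .
\]
By Minkowski's inequality and (\ref{traces}),
\begin{equation}\label{step1}
\bigl|Q^{1/2}-Q_*^{1/2}\bigr|+\bigl|\bar Q^{1/2}-\bar Q_*^{1/2}\bigr|\le Cr .
\end{equation}

\emph{Resampling one summand.} Fix $i$, and let $E_i$ denote expectation given the other pairs. This conditioning fixes $m_i$ and $W_i$. Put $Y=W_i^{1/2}K_iW_i^{1/2}$. Then $0\preceq Y\preceq\eps^2I$, because $\tr Y\le\eps^2$. Moreover $A_i$ equals $\pm Y$ plus a fixed matrix. Let $(Y',A_i')$ be a conditionally independent copy of $(Y,A_i)$. By symmetry,
\[
E_i\tr\bigl((Y-E_iY)\chi(A_i)\bigr)=\tfrac12E_i\tr\bigl((Y-Y')(\chi(A_i)-\chi(A_i'))\bigr).
\]
We have $A_i-A_i'=\pm(Y-Y')$ and $0\le\chi'\le2\gamma\chi$. Also
\[
(Y-Y')^2\preceq2Y^2+2Y'^2\preceq2\eps^2(Y+Y').
\]
By Lemma \ref{LA1} and symmetry,
\begin{align*}
\bigl|E_i\tr\bigl((Y-E_iY)\chi(A_i)\bigr)\bigr|
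&\le2\gamma E_i\tr\bigl((Y-Y')^2\chi(A_i)\bigr)\\
&\le4\gamma\eps^2E_i\tr\bigl((Y+E_iY)\chi(A_i)\bigr).
\end{align*}
Multiply by $|m_i|$, take expectations and sum over $i$. Since $4\gamma\eps^2=\eta/8$, we obtain $|Q_*-\bar Q_*|\le\frac\eta8(Q_*+\bar Q_*)$. Hence
\begin{equation}\label{step2}
\bigl|Q_*^{1/2}-\bar Q_*^{1/2}\bigr|\le\frac\eta8\bigl(Q_*^{1/2}+\bar Q_*^{1/2}\bigr).
\end{equation}

\emph{Conclusion.} Put $d=|Q^{1/2}-\bar Q^{1/2}|$. By (\ref{step1}) and (\ref{step2}), $d\le\frac\eta8(2\bar Q^{1/2}+d)+Cr$, and so $d\le\frac{2\eta}7\bar Q^{1/2}+Cr$. Therefore
\[
|Q-\bar Q|\le2d\bar Q^{1/2}+d^2\le\tfrac34\eta\bar Q+Cr\bar Q^{1/2}+Cr^2\le\eta\bar Q+Cr^2/\eta .
\]
Thus the left side of (\ref{ident}) is at most $Cr^2/\eta$. Finally, $\chi\ge1/4$ on $[s,\infty)$ and $\chi\le n^{-2}\le\eps^2$ on $(-\infty,0]$. It follows that
\[
(x-s)_+\le4x\chi(x)+4\eps^2|x|,\qquad x\in\mathbb R .
\]
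Apply this to the eigenvalues of $A$ and use (\ref{crude}). This proves (\ref{fine}).
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Put $\lambda=\eps\log n/\sqrt\eta$. We may assume that $\lambda\sqrt{D+\log k}\le1$, since otherwise Theorem \ref{T1} is trivial.

We first simplify the Gaussian experiment. The family $(b_\theta)$ is isometric to the family $b'_\theta=(2e^{h_{i,\theta}/2}-2)_i$ in $\bigoplus_iL^2(\mu_i)$. We have $|2e^{h/2}-2-h|\le Ch^2$ for $|h|\le1$. The identity $\mu_i(e^{h_{i,\theta}})=1$ gives $|\mu_i(h_{i,\theta})|\le C\mu_i(h_{i,\theta}^2)$. Consequently
\[
\|b'_\theta-g_\theta\|^2\le C\sum_i\mu_i(h_{i,\theta}^4)\le C\eps^2D .
\]
So for $t\le2$ we may replace $\cG(t)$ by the Gaussian shift $\cG'(t)=(\sqrt t\,g_\theta)$, at a cost of $C\eps\sqrt D$. By Proposition \ref{Pdual}, it suffices to prove that for every Bayes problem and both signs
\begin{equation}\label{goal}
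\pm\bigl(V(\cE)-V(\cG'(1\pm\eta))\bigr)\le C\lambda\sqrt{D+\log k}.
\end{equation}

We may take the spaces $\mathcal X_i$ to be finite. Indeed, choose increasing finite $\sigma$-fields on $\mathcal X_i$ which together generate the same $\sigma$-field as the functions $h_{i,\theta}$, $\theta\in S$. Replace $e^{h_{i,\theta}}$ by its conditional expectations under $\mu_i$. The new functions $h_{i,\theta}$ are bounded by $\eps$ and converge almost surely to the original ones. Hence both values in (\ref{goal}) converge, and so do the sums in (\ref{loc}).

Now use the construction of Section \ref{Sint} with
\[
\sigma=\lambda\sqrt D\le1,\qquad\beta=\sqrt{\log k}/\lambda\ge\log k .
\]
Conditionally on the Brownian motion $B$, the vector $m_t$ and the matrix $A_t$ have the form required in Lemma \ref{Lmat}, with $e^{-t}D$ in place of $D$. Since $A_t\preceq sI+(A_t-sI)_+$, the bounds (\ref{hess}) give
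\[
\tr(J(m_t)A_t)\le\beta s+\sigma^{-1}\tr(A_t-sI)_+ .
\]
By (\ref{fine}),
\[
E\bigl[|m_t|\tr(J(m_t)A_t)\bigr]\le\beta s+C\sigma^{-1}\lambda^2De^{-t}.
\]
We use this bound for $t\le2\log n$. For larger $t$ we use (\ref{crude}), which bounds the same expectation by $C\sigma^{-1}De^{-t}$. Note that $s\log n=32\lambda^2$ and $n^{-2}\le\eps^2\le C\lambda^2$. Integrating the inequality of Lemma \ref{Lder}, we get
\[
\pm\bigl(F(\infty)-F(0)\bigr)\le C\bigl(\beta\lambda^2+\sigma^{-1}\lambda^2D+\eps\sqrt D\bigr)\le C\lambda\sqrt{D+\log k}.
\]
By (\ref{value}), (\ref{approx}) and (\ref{ends}), $F(\infty)$ and $F(0)$ differ from $V(\cE)$ and $V(\cG'(1\pm\eta))$ by at most
\[
\sigma+\beta^{-1}\log k=\lambda(\sqrt D+\sqrt{\log k}).
\]
This proves (\ref{goal}) and Theorem \ref{T1}.

For Theorem \ref{T2}, observe that $\|b'_\theta\|\le C\sqrt D$. Hence $\Delta_k(\cG(1),\cG(1\pm\eta))\le C\eta\sqrt D$, and by Theorem \ref{T1}
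\[
\Delta_k(\cE,\cG(1))\le C\eta\sqrt D+C\eps\log n\sqrt{(D+\log k)/\eta}.
\]
Choose $\eta^3=\eps^2(D+\log k)\log^2n/D$. If this value of $\eta$ exceeds $1/2$, the assertion is trivial, because $D\ge1$. \qed

\subsection{Proof of Theorems \ref{T3} and \ref{T4}}

In Theorem \ref{T3} we may assume that $\eps\le c_0/2$. Consider the confidence set
\[
\widehat U=\{f\in\cF:\|f-\widehat f\|_\infty\le\eps,\ \|f-\widehat f\|_2\le r\}.
\]
Let $U$ be a nonempty value of $\widehat U$, and pick $f_0\in U$. By (\ref{bdd}), a sample of any size $n'\le n$ from $f\in U$ satisfies (\ref{loc}) with $d\mu_i=f_0\,d\mu$ and with parameters $2\eps/c_0$ and $CD$. (We add $n-n'$ trivial observations.) Its accompanying experiment $\cG(t)$ is equivalent to $\cG_{tn'}$.

Put $n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor$, and consider the chain
\[
\cE_{n_1}\otimes\cE_{n_2},\qquad\cG_{(1\pm\eta)n_1}\otimes\cE_{n_2},\qquad\cG_{(1\pm\eta)n_1}\otimes\cG_{(1\pm\eta)n_2}.
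\]
Its first term is $\cE_n$, and its last term is equivalent to $\cG_{(1\pm\eta)n}$. We compare neighbouring terms by Proposition \ref{Pside} and Theorem \ref{T1}. In the first step $\cH=\cE_{n_2}$. In the second step $\cH=\cG_{(1\pm\eta)n_1}$, which is at least as informative as $\cG_{n/4}$. The triangle inequality gives the first bound of Theorem \ref{T3}. The same argument with $\eta=0$ and Theorem \ref{T2} gives the second.

For Theorem \ref{T4}, let $\widehat f$ maximize the likelihood over the net, in $\cE_{n_2}$ or in $\cG_{n/4}$. Given $f\in\cF$, choose a point $f'$ of the net with $\|f-f'\|_\infty\le n^{-2}$. The laws of the data under $f$ and $f'$ differ by at most $C/n$ in total variation. Under $f'$, the probability that another point $f''$ has at least the same likelihood is bounded by the Hellinger affinity of the two laws. In both experiments this affinity is at most $\exp(-cn\|f'-f''\|_2^2)$, by (\ref{bdd}). A union bound shows that the hypothesis of Theorem \ref{T3} holds with
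\[
r=C\sqrt{H/n},\qquad\eps=\kappa r,\qquad\alpha=C/n .
\]
The terms containing $\alpha$ are absorbed by the others. \qed

\subsection{Proof of Theorem \ref{T5}}

Let $p=\lceil C_1N^3\rceil$, where $C_1$ is a large absolute constant. Let $\mu$ be uniform on $\{1,\dots,p\}\times\{-1,1\}$, and put
\[
f_\theta(x,y)=1+\eps\theta_xy,\qquad\theta\in\{-1,1\}^p .
\]
An action is a list $a=((x_j,y_j))_{j\le q}$ of sample points. Thus $k=(2p)^q$. The gain $\ell(\theta,a)$ equals one if the $x_j$ are distinct and $\sum_j\theta_{x_j}y_j>0$, and it equals zero otherwise.

In $\cE_n$ we report the first $q$ observations; note that $q\le\eps^{-2}\le n$. The variables $\theta_{x_j}y_j$ are then independent signs with mean $\eps$. For signs with mean $t\in[0,\eps]$, the probability of a positive sum has derivative
\[
\frac q2\binom{q-1}{(q-1)/2}\Bigl(\frac{1-t^2}4\Bigr)^{(q-1)/2}\ge\frac{\sqrt q}6 .
\]
The probability that two of the $x_j$ coincide is at most $q^2/p\le\eps/50$. So for every $\theta$ the expected gain is at least
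\begin{equation}\label{lb1}
\tfrac12+\eps\sqrt q/6-\eps/50 .
\end{equation}

In $\cG_N$ a sufficient statistic consists of independent normal variables $Y_x$ with means $\nu\theta_x$ and unit variances, where
\[
\nu=(\sqrt{1+\eps}-\sqrt{1-\eps})\sqrt{N/p}\le2\eps\sqrt{N/p}.
\]
Under the uniform prior on the cube, the $\theta_x$ are conditionally independent given $Y$, with means $\tanh(\nu Y_x)$. By Pinsker's inequality, the posterior gain of any action is at most $\frac12+\sqrt q\max_x|\nu Y_x|$. If $C_1$ is large, the value is therefore at most
\begin{equation}\label{lb2}
\tfrac12+\sqrt q\,\nu\bigl(\nu+\sqrt{2\log2p}\bigr)\le\tfrac12+\eps\sqrt q/50 .
\end{equation}

We now thin out the cube by a random coding argument, as in \cite{HV}. Let $\theta^1,\dots,\theta^M$ be independent and uniform on the cube, where
\[
M=\bigl\lceil8\cdot10^4\,\eps^{-2}e^{4N\eps^2}\log2k\bigr\rceil .
\]
Let $L(\theta)$ be the density of $Y$ with respect to the standard normal law $P_0$. Then $E_0L(\theta)^2=e^{p\nu^2}\le e^{4N\eps^2}$. By (\ref{value}), replacing the uniform prior by the empirical measure of the $\theta^j$ changes the value by at most
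\[
\Xi=E_0\max_a\Bigl|\frac1M\sum_{j=1}^M\ell(\theta^j,a)L(\theta^j)-2^{-p}\sum_\theta\ell(\theta,a)L(\theta)\Bigr| .
\]
Symmetrization and the maximal inequality for $2k$ Rademacher sums give
\[
E\Xi\le2\bigl(2e^{4N\eps^2}\log(2k)/M\bigr)^{1/2}\le\eps/100 .
\]
Hence $\Xi\le\eps/50$ with probability at least $1/2$. By Hoeffding's inequality, the probability that two of the $\theta^j$ differ in fewer than $p/4$ coordinates is at most $M^2e^{-p/8}$. This is less than $1/2$ when $C_1$ is large. So there is a realization in which $\Xi\le\eps/50$ and any two of the $\theta^j$ differ in at least $p/4$ coordinates.

Let $\cF=\{f_{\theta^j}:j\le M\}$ for this realization. Distinct members satisfy $\|f-f'\|_\infty=2\eps$ and $\|f-f'\|_2\ge\eps$. The stated bounds on $\log\#\cF$ and $\log k$ follow from the choice of $p$ and $M$. By (\ref{lb1}), (\ref{lb2}) and Proposition \ref{Pdual},
\[
\delta_k(\cG_N,\cE_n)\ge\eps\sqrt q\,\bigl(\tfrac16-\tfrac3{50}\bigr)\ge\eps\sqrt q/10 .
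\]
The proof is complete. \qed

\section{Appendix}

We prove here the two deterministic facts used in Lemma \ref{Lmat}. The first is a variant of the mean value trace inequality of \cite{Ma}.

\begin{lemma}\label{LA1}
Let $\chi$ be a positive differentiable function with $0\le\chi'\le2\gamma\chi$. For real symmetric matrices $A$ and $A'$,
\[
0\le\tr\bigl((A-A')(\chi(A)-\chi(A'))\bigr)\le2\gamma\tr\bigl((A-A')^2(\chi(A)+\chi(A'))\bigr).
\]
\end{lemma}

\begin{proof}
Let $(x_j,u_j)$ and $(y_l,v_l)$ be the eigenvalues and orthonormal eigenvectors of $A$ and $A'$. Then $\langle u_j,(A-A')v_l\rangle=(x_j-y_l)\langle u_j,v_l\rangle$. The two traces are therefore the sums, with weights $\langle u_j,v_l\rangle^2$, of
\[
(x_j-y_l)(\chi(x_j)-\chi(y_l))\qquad\text{and}\qquad(x_j-y_l)^2(\chi(x_j)+\chi(y_l)).
\]
It remains to note that $0\le\chi(x)-\chi(y)\le2\gamma(x-y)\chi(x)$ for $x\ge y$.
\end{proof}

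\begin{lemma}\label{LA2}
Let $\varphi(x)=(1+e^{-\gamma(x-s)})^{-1}$, where $\gamma,s>0$. Let $A$ and $T$ be real symmetric matrices, with $T$ invertible, and put $A'=TAT$. Suppose that $\|T-I\|$ and $\|T^{-1}-I\|$ are at most $\tau$, and that $\|A\|$ and $\|A'\|$ are at most $b$. Then
\[
\|\varphi(A')-\varphi(A)\|\le C\tau\bigl(\gamma s+\log(2+\gamma b)\bigr).
\]
\end{lemma}

\begin{proof}
For nonreal $z$ put $R=(A-z)^{-1}$ and $R'=(A'-z)^{-1}$. Since $A-A'=(I-T)A+A'(T^{-1}-I)$, we have
\[
R'-R=R'(I-T)AR+R'A'(T^{-1}-I)R .
\]
For real $x$,
\[
|x|\,|\operatorname{Im}z|=|\operatorname{Im}((x-z)\bar z)|\le|x-z|\,|z| .
\]
Hence $\|AR\|$ and $\|R'A'\|$ are at most $\min(|z|,b)/|\operatorname{Im}z|$, and
\[
\|R'-R\|\le2\tau\min(|z|,b)/(\operatorname{Im}z)^2 .
\]
The partial fraction expansion of the hyperbolic tangent gives, with symmetric summation,
\[
\varphi(x)=\frac12+\frac1\gamma\sum_{j\in\mathbb Z}\frac1{x-z_j},\qquad z_j=s+\frac{\mathbf i\pi(2j+1)}\gamma,\qquad\mathbf i=\sqrt{-1}.
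\]
Consequently
\[
\|\varphi(A')-\varphi(A)\|\le2\tau\sum_{j\in\mathbb Z}\frac{\gamma s+\min(\pi|2j+1|,\gamma b)}{\pi^2(2j+1)^2},
\]
and the sum is at most $C(\gamma s+\log(2+\gamma b))$.
\end{proof}

\end{document}
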